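# Gaussian quantum Fourier features with nearly optimal numbers of qubits and gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum feature map can be economical in qubits or in gates. For the Gaussian kernel on $D$-dimensional data, coherent-state encodings use few gates but at least $D$ qubits. Fourier encodings, including the quantum-enhanced Fourier features (QEFF) of quantum generative classification, use logarithmically many qubits, but their gate count is exponential in that number. In this article, we present a map, called permuted Fourier features (PFF), that is nearly optimal in both resources. It approximates the Gaussian kernel within $\varepsilon$, uniformly on $[-R,R]^D$, with $\log_2(D/\varepsilon^2)+O(\log\Lambda)$ qubits and $O(D\Lambda^6)$ gates, where $\Lambda=\log_2(2DR/\varepsilon)$. Earlier guarantees at this width require about $D/\varepsilon^2$ gates. We also prove that in high dimension every feature map needs $\log_2D+(2-o(1))\log_2(1/\varepsilon)$ qubits and, at polynomial width, nearly $D$ gates. In addition, we show that PFF approximates the whole class of mixed-state generative classifiers of the exact Gaussian feature map.

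## I. Introduction

Quantum generative classification (QGC), introduced by Useche *et al.* [1], represents the joint density of an input $x\in\mathbb R^D$ and a label $y\in\{0,\dots,L-1\}$ by a mixed state $\rho$. Up to a constant factor, the model is

$$f_\rho(x,y)=\langle\psi(x),y|\rho|\psi(x),y\rangle. \tag{1}$$

The fidelity $|\langle\psi(x')|\psi(x)\rangle|^2$ should approximate a Gaussian kernel of bandwidth $h$. We measure inputs in units of $\sqrt2h$, so that the kernel is

$$\kappa(x,x')=g(x-x')^2,\qquad g(z)=e^{-\|z\|^2/2}.$$

The QEFF map of Ref. [1] prepares, on $n$ qubits, a state of the form

$$|\psi(x)\rangle=\frac1{\sqrt d}\sum_{k=0}^{d-1}e^{iw_k\cdot x}|k\rangle,\qquad d=2^n. \tag{2}$$

Its circuit contains $2^n-1$ rotations, and its authors list this exponential growth among the limitations of the method. Since the known bounds for uniform error $\varepsilon$ call for roughly $D/\varepsilon^2$ frequencies, every shot takes that many gates.

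In this article, we construct frequencies $w_k$ that are essentially as accurate as independent Gaussian ones, and for which the state (2) has a circuit of size polynomial in $n$ and nearly linear in $D$. Throughout, $0<\varepsilon\le1/2$, $R\ge1$ and $\Lambda=\log_2(2DR/\varepsilon)$. Our contributions are the following:

- We present a feature map with kernel error at most $\varepsilon$ on all of $[-R,R]^D$ that uses
$$\log_2(D/\varepsilon^2)+O(\log\Lambda)\ \text{qubits}\quad\text{and}\quad O(D\Lambda^6)\ \text{gates}. \tag{3}$$
The count includes all work qubits, and no quantum random access memory is assumed.
- We prove lower bounds for arbitrary feature maps. For fixed $R$ and $\varepsilon=D^{-\gamma}$, with any fixed $\gamma>0$, the width in Eq. (3) is optimal up to a factor $1+o(1)$ and the size up to a polylogarithmic factor. In that regime QEFF needs $D^{1+2\gamma-o(1)}$ gates, whatever its weights.
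- We show that the guarantee extends from the kernel to every model of the form (1).

Sect. II reviews earlier work, Sect. III describes the map and its cost, Sect. IV compares it with the lower bounds, and Sect. V concludes. The formal statements and proofs are in the appendices.

## II. Related work

Random Fourier features (RFF) [2] attain uniform error $\varepsilon$ with $O(D\Lambda/\varepsilon^2)$ independent frequencies. Sriperumbudur and Szabó [3] improved this to $O(D\log(2DR)/\varepsilon^2)$. Quantum random Fourier features (QRFF) [4] and the embedding kernels of Gil-Fuster, Eisert and Dunjko [5] load such features into logarithmically many qubits, and QEFF [1] compiles them in the Pauli basis. All of these spend at least one gate per frequency. Structured transforms such as Fastfood [6] accelerate the classical computation of the phases, which must still be loaded.

Other encodings avoid random frequencies. Truncated coherent states [7, 8] use a separate register for each coordinate. Taylor expansions in amplitude encoding [9] use $\log_2D$ qubits for each degree of the expansion, and the degree grows with the radius of the data and with the precision. Short fingerprints of discrete inputs, and shallow circuits for them, are studied in Refs. [10, 11].

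The closest architecture to ours is that of Sakurai *et al.* [12], who alternate data-dependent $Z$ rotations with a random permutation of the computational basis. They support its resemblance to RFF by moment calculations and simulations, without a uniform error bound. Their permutation is unrestricted, so it generally needs exponentially many gates, and they test Ising dynamics numerically as a substitute. We also scramble phases by permutations, but we arrange them in a tree in which provably short circuits suffice.

Binary-tree compression appears in the generator of Impagliazzo, Nisan and Wigderson [13], whose seed grows at every level, and in the tensor sketches of Ahle *et al.* [14]. Explicit generators for Gaussian halfspaces and Fourier shapes [15, 16] have nearly logarithmic seed length. They are deterministic, unlike our construction, but they do not give the leading constant in Eq. (3) or an evaluation with constant workspace. Our frequencies are a pseudorandom form of Latin hypercube sampling [17], and our variance calculation parallels Owen's bound [18]. The main external tool is the spectral gap of random reversible circuits proved by Chen *et al.* [19].

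## III. Permuted Fourier features

The function $g$ is a product over coordinates, which suggests one register per coordinate. PFF lets all coordinates share one register. It is built in three steps:

(i) *Scalar block:* A diagonal circuit applies a phase whose frequency follows a discretized Gaussian.

(ii) *Scales:* Each coordinate feeds several blocks at geometrically decreasing scales, which removes the periodicity caused by the discretization.

(iii) *Merging:* The blocks are combined along a binary tree. At each node, a random reversible circuit decorrelates the two halves.

We write $\Gamma=n+\log_2(2DR)$ and take $n\ge4$. The letter $C$ denotes an absolute constant that may change between occurrences. Padding with zeros, we assume that $D$ is a power of two.

### A. Quantum circuit details

*Scalar block:* Let $T=\sqrt{8\ln d}$, $a=\pi/T$ and $M=\lceil T/a\rceil=O(n)$. Let $p_j\propto e^{-(aj)^2/2}$ be a probability distribution on $\mathbb Z$. Set $\tilde p_j=\lfloor dp_j\rfloor/d$ for $1\le|j|\le M$ and $\tilde p_j=0$ for $|j|>M$, and give the remaining mass to $\tilde p_0$. Let $F$ be the nondecreasing function on $\{0,\dots,d-1\}$ that takes the value $aj$ exactly $d\tilde p_j$ times, so that $|F|\le2T$. For real $s$, the block is

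$$V(s)|k\rangle=e^{isF(k)}|k\rangle.$$

*Scales:* Let $J$ be the smallest power of two with $J\ge\log_2(4R)$. For $0\le i<J$ put $c_i=c_02^{-i}$, normalized by $\sum_ic_i^2=1$. Then $3/4\le c_0^2\le1$.

*Merging:* Take a complete binary tree whose $DJ$ leaves are the pairs $(j,i)$ of a coordinate and a scale, in lexicographic order. Leaf $(j,i)$ carries $U_{(j,i)}(x)=V(c_ix_j)$. An internal node $v$ with children $l$ and $r$ carries

$$U_v(x)=U_l(x)\,\Pi_v^\dagger\,U_r(x)\,\Pi_v,\qquad \Pi_v|k\rangle=|\pi_v(k)\rangle. \tag{4}$$

At height $\ell\ge1$ there are $N_\ell=DJ/2^\ell$ nodes, and each depends on $s_\ell=\max\{1,2^\ell/J\}$ coordinates. The permutation $\pi_v$ of such a node is a circuit of $O(n^4s_\ell\Gamma)$ independent random gates. Each gate applies a uniformly random permutation of $\{0,1\}^3$ to three randomly chosen bits. These circuits are drawn once, independently of each other and of the data.

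The feature state is

$$|\psi(x)\rangle=U_{\rm root}(x)H^{\otimes n}|0\rangle^{\otimes n}.$$

Every $U_v(x)$ is diagonal with phases linear in $x$, so this state has the form (2).

### B. Approximation of the Gaussian kernel

The overlap $\langle\psi(x')|\psi(x)\rangle$ is a function $m(z)$ of $z=x-x'$. Proposition 1 in Appendix A shows that, for each $z\in[-2R,2R]^D$,

$$\mathbb E\,|m(z)-g(z)|^2\le C/d, \tag{5}$$

which is the rate of independent frequencies. It also shows that, with probability at least $1-1/d$,

$$\sup_{z\in[-2R,2R]^D}|m(z)-g(z)|\le C\left[(\sqrt D+\log\Gamma)\sqrt{\frac\Gamma d}+\frac{D\Gamma^2}d\right]. \tag{6}$$

The kernel error $\big||m|^2-g^2\big|$ is at most $2|m-g|$.

Two observations drive the proof. First, a node needs only as much independence as it has coordinates, so each level of the tree costs about $D$ gates up to logarithms. Second, let $m_v$ be the overlap generated by $U_v$. The main error at a node is proportional to $1-|m_lm_r|$, so a node can make a large error only when it also damps the errors of the other nodes. The main errors on a level therefore do not add up.

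To obtain Eq. (3), let $d$ be the smallest power of two with

$$d\ge C_0\left[\frac{(D+\log^2\Lambda)\Lambda}{\varepsilon^2}+\frac{D\Lambda^2}{\varepsilon}\right]. \tag{7}$$

Then $\Gamma=O(\Lambda+\log C_0)$, and the right side of Eq. (6) is at most $\varepsilon/2$ for a large enough absolute constant $C_0$. When $D\ge\log^2\Lambda$ and $\varepsilon\le1/\Lambda$, Eq. (7) is the dimension bound of Ref. [2] up to a constant.

### C. Generative classification with the new map

The work qubits of our circuit return to zero for every state of the feature register. Hence PFF can replace QEFF in the training and test circuits of Ref. [1] without other changes.

Suppose that the left side of Eq. (6) is at most $\delta$. For any data set in $[-R,R]^D$ and any probability weights $q_j$, the state $\rho=\sum_jq_j|\psi(x_j),y_j\rangle\langle\psi(x_j),y_j|$ satisfies

$$\Big|f_\rho(x,y)-\sum_{j:\,y_j=y}q_j\,\kappa(x_j,x)\Big|\le2\delta$$

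at every point of the cube. Because the bound is uniform, it remains valid when the inputs come from a neural network trained together with the circuit, provided that they stay in the cube.

Such mixtures do not cover all trained models, contrary to Proposition 1 of Ref. [1]. Let $|\bar\psi(x)\rangle$ be the coherent states, whose overlaps are exactly $g(x-x')$. Take two training points with the same label and overlap $b\in(0,1)$. Any mixture gives them values that sum to $1+b^2$, so its likelihood is at most $(1+b^2)^2/4$. The normalized sum of the two state vectors has the larger likelihood $(1+b)^2/4$. The representer theorem for positive semidefinite models does include such cross terms [20].

We therefore prove a statement about all density matrices. By Proposition 2 in Appendix B, the set of models (1) built from PFF and the set built from exact coherent states are within Hausdorff distance $2\sqrt\delta+1/d$ in the supremum norm.

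### D. Computational complexity analysis

The circuit acts on $n+2$ qubits and has $O(Dn^4\Gamma^2)$ gates, each on at most three qubits. Its layout does not depend on $x$. Each angle is a fixed multiple of one coordinate, so a new sample requires $O(DJ)$ classical multiplications.

**Table I.** Cost of uniform kernel error $\varepsilon$ at fixed $R$. The notation $\tilde O$ hides powers of $\Lambda$.

| Encoding | Qubits | Gates | Classical operations per sample |
|---|---|---|---|
| Coherent states [7, 8] | at least $D$ | $\tilde O(D)$ | $\tilde O(D)$ |
| RFF-based maps [1, 4, 5] | $\log_2(D/\varepsilon^2)+O(\log\Lambda)$ | $\tilde O(D/\varepsilon^2)$ | $\tilde O(D^2/\varepsilon^2)$ |
| PFF | $\log_2(D/\varepsilon^2)+O(\log\Lambda)$ | $O(D\Lambda^6)$ | $O(D)$ |

## IV. Method evaluation

We evaluate PFF against the best possible feature map. Let $\lambda=\ln(1/\varepsilon)$ and $\omega=\sqrt{\lambda\ln\lambda}$, with $\varepsilon$ below an absolute constant. Proposition 3 in Appendix C applies to any map with kernel error $\varepsilon$ on the unit ball. The map need not be continuous or of Fourier type.

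*Qubits:* If $D\ge e^{3\omega}$, then

$$n\ge\log_2(D/\varepsilon^2)-C\omega. \tag{8}$$

Since $\omega=o(\lambda)$, both coefficients in the width of PFF are optimal. The QEFF circuit has $2^n-1$ rotations, so Eq. (8) also forces it to use $D/\varepsilon^{2-o(1)}$ gates. The gap in Table I therefore cannot be closed by a better analysis of QEFF or by training its weights.

*Gates:* If each feature state is prepared with at most $G$ two-qubit gates, then

$$G\ge\frac{D\lambda}{C\ln(nD/\varepsilon)}. \tag{9}$$

Both the gates and their layout may depend arbitrarily on $x$. For $\varepsilon=D^{-\gamma}$ and polynomial width, this gives $G=\Omega(D)$, while PFF uses $O(D\log^6D)$ gates at fixed $R$.

## V. Conclusions

We have shown that the exponential circuit of quantum Fourier features is avoidable. One register of nearly minimal size supports a uniform approximation of the Gaussian kernel with a nearly minimal number of gates. The dependence of the gate count on the precision falls from quadratic in $1/\varepsilon$ to polylogarithmic. It remains to determine the exact logarithmic factors and the lower-order term in the number of qubits.

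## Limitations

The results are theoretical, and we report no experiments. The constants are not optimized, and we do not expect a saving on the four- to six-qubit feature registers of Ref. [1]. We assume noiseless gates and all-to-all connectivity. Errors are additive and refer to the measured probability (1), before multiplication by the normalization constant of the kernel. The lower bounds concern uniform approximation only. We do not reduce the number of shots or the cost of preparing and training $\rho$, and we claim no advantage over classical evaluation of the Gaussian kernel.

## Appendix A: Accuracy and size of permuted Fourier features

**Proposition 1.** *Let $D\ge1$, $R\ge1$ and $n\ge4$. The PFF state can be prepared with $O(Dn^4\Gamma^2)$ gates, each on at most three qubits, and two work qubits that return to zero. Its overlap satisfies Eq. (5) for every $z\in[-2R,2R]^D$, and it satisfies Eq. (6) with probability at least $1-1/d$.*

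We use Theorem 1.1 of Ref. [19]. For $n\ge4$ and every $t\ge1$, the average of $\Pi^{\otimes t}$ over one random three-bit gate differs from its average over all even permutations by at most $1-\Omega(n^{-3})$ in operator norm.

For $t\le d-2$, even permutations and all permutations have the same average. Taking powers of the operator and summing $d^t$ entries gives the following consequence.

**Fact.** *Let $t\le d-2$ and $0<\xi<1$. After $O(n^3(nt+\log(1/\xi)))$ random gates, the joint law of the images of any $t$ points is within $\ell_1$ distance $\xi$ of their law under a uniform permutation.*

We also need three lemmas.

**Lemma 1.** *The block $V(s)$ takes $O(n^3)$ gates and two work qubits. The function $\varphi(s)=d^{-1}\sum_ke^{isF(k)}$ is real, and for $|s|\le2R$,*

$$\Big|\prod_{i<J}\varphi(c_is)-e^{-s^2/2}\Big|\le\eta_0\,(1-e^{-s^2/2}),\qquad\eta_0=Cn^3/d.$$

*Proof:* Since $F$ is nondecreasing, it is a linear combination of at most $2M+1$ indicators of sets $\{k\ge b\}$. Each such set is a disjoint union of at most $n+1$ subcubes. A NOT with at most $n$ controls takes $O(n)$ Toffoli gates and one auxiliary qubit [21]. We compute each indicator into a work qubit, apply a phase gate and uncompute. The total cost is $O(Mn^2)=O(n^3)$.

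By symmetry, $\varphi(s)=\sum_j\tilde p_j\cos(ajs)$. Let $\hat p(s)=\sum_jp_j\cos(ajs)$. Poisson summation gives $p_j\le ae^{-(aj)^2/2}$ and

$$\hat p(s)=\frac{e^{-s^2/2}+\theta(s)}{1+\theta(0)},\qquad\theta(s)=\sum_{j\ne0}e^{-(s-2Tj)^2/2}.$$

The function $\theta$ is even. On $[-T,T]$, both $\theta$ and $|\theta''|$ are $O(T^2e^{-T^2/2})=O(1/d)$. Thus $|\hat p(s)-e^{-s^2/2}|\le Cs^2/d$ on this interval. Moreover,

$$0\le\varphi(s)-\hat p(s)=2\sum_{j\ge1}(p_j-\tilde p_j)(1-\cos ajs)\le s^2\Big(\frac{4MT^2}d+\int_T^\infty u^2e^{-u^2/2}\,du\Big).$$

Therefore

$$|\varphi(s)-e^{-s^2/2}|\le Cn^2s^2/d\qquad(|s|\le T). \tag{A1}$$

If $c_0|s|\le T$, apply (A1) to every factor. All factors have modulus at most one and $\sum_ic_i^2=1$, so the total error is at most $Cn^2s^2/d$. Here $s^2=O(n)$, which implies $s^2\le Cn(1-e^{-s^2/2})$.

If $c_0|s|>T$, then, since $c_{J-1}|s|\le1$, some $i$ has $T/2<c_i|s|\le T$. By (A1), that factor has modulus at most $e^{-T^2/8}+Cn^3/d=O(n^3/d)$. Also $e^{-s^2/2}\le d^{-4}$, and the claim follows. ∎

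The next lemma is a Bernstein inequality for permutations, of a known type [22]. We prove the moment form that we need. Write $\|Z\|_t=(\mathbb E|Z|^t)^{1/t}$.

**Lemma 2.** *Let $\alpha,\beta:\{0,\dots,d-1\}\to\mathbb C$ have mean zero and modulus at most $2$. Let $\sigma$ be the product of their root mean squares, and let $S(\pi)=\sum_k\alpha(k)\beta(\pi k)$. For uniform $\pi$ and $t\ge2$,*

$$\|S\|_t\le C(\sigma\sqrt{td}+t).$$

*Proof:* Let $\iota$ be a uniform involution without fixed points. Since $\beta$ has mean zero, $\mathbb E_\iota S(\pi\iota)=-S(\pi)/(d-1)$. By convexity,

$$\|S\|_t\le\max_\iota\|S(\pi)-S(\pi\iota)\|_t.$$

Fix $\iota$. The difference is a sum, over the pairs $\{k,\iota k\}$, of the terms

$$Y=(\alpha(k)-\alpha(\iota k))(\beta(\pi k)-\beta(\pi\iota k)).$$

Exchanging the two images of a pair changes the sign of its term only and preserves the law of $\pi$. We may therefore insert independent random signs. Khintchine's inequality bounds the norm by $C\sqrt t\,\big\|\sum|Y|^2\big\|_{t/2}^{1/2}$.

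We have $\sum|Y|^2\le W=\sum_kX(k,\pi k)$, where

$$X(k,k')=4\big(|\alpha(k)|^2+|\alpha(\iota k)|^2\big)|\beta(k')|^2\in[0,128],\qquad\sum_{k,k'}X(k,k')=8d^2\sigma^2.$$

Put $y=e^{X/128}-1$, so that $0\le y\le X/64$. Any $j$ prescribed images occur with probability at most $(d-j)!/d!\le(e/d)^j$. Expanding the product gives

$$\mathbb Ee^{W/128}=\mathbb E\prod_k(1+y(k,\pi k))\le\prod_k\Big(1+\frac ed\sum_{k'}y(k,k')\Big)\le e^{d\sigma^2}.$$

Hence $\Pr[W>128(d\sigma^2+u)]\le e^{-u}$, and $\|W\|_{t/2}\le C(d\sigma^2+t)$. ∎

**Lemma 3.** *Let $A_v,A'_v$, for $v=1,\dots,N$, lie in the complex unit disk. Suppose that $|A'_v-A_v|\le\eta(1-|A_v|)+\tau$, with $0\le\eta\le1/2$ and $\tau\ge0$. Then*

$$\Big|\prod_vA'_v-\prod_vA_v\Big|\le2\eta+N\tau.$$

*Proof:* Choose $B_v$ on the segment from $A_v$ to $A'_v$ with $|B_v-A_v|\le\eta(1-|A_v|)$ and $|A'_v-B_v|\le\tau$. Replacing every $A'_v$ by $B_v$ changes the product by at most $N\tau$.

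Let $q_v=(1-\eta)(1-|A_v|)\in[0,1]$. Both $|A_v|$ and $|B_v|$ are at most $1-q_v$, so telescoping gives

$$\Big|\prod_vB_v-\prod_vA_v\Big|\le\frac\eta{1-\eta}\sum_vq_v\prod_{u\ne v}(1-q_u).$$

The sum is the probability that exactly one of $N$ independent events occurs, so it is at most one. ∎

*Proof of Proposition 1:* At height $\ell$, apply the Fact with

$$t_\ell=\min\{2\lceil C_1s_\ell\Gamma\rceil,\ d-2\},\qquad\xi_\ell=\frac1{DJ\,d^{t_\ell}},$$

where the absolute constant $C_1$ is fixed below. This takes $O(n^4s_\ell\Gamma)$ gates per node.

*Size.* Separating the levels with $2^\ell\le J$ from the others, we get

$$\sum_\ell N_\ell s_\ell\le DJ+D\log_2D=O(D\Gamma),\qquad\sum_\ell\sqrt{s_\ell}\le\log_2J+4\sqrt D. \tag{A2}$$

In Eq. (4), each child is used once and each permutation twice. The permutations thus cost $O(Dn^4\Gamma^2)$ gates, and the leaves cost $O(DJn^3)$.

*Notation.* Let $f_v(z,k)$ be the $k$th diagonal entry of $U_v(z)$, and let $m_v(z)$ be its average over $k$. Then

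$$|f_v|=1,\qquad f_v(z,k)=f_l(z,k)\,f_r(z,\pi_vk).$$

Let $P_\ell(z)$ be the product of the $m_v(z)$ at height $\ell$. At the root this is $m(z)$, and at the leaves it is $P_0(z)=\prod_{j,i}\varphi(c_iz_j)$.

Both error bounds are trivial for bounded $d$, so we may assume $\eta_0\le1/2$. Lemmas 1 and 3 then give

$$|P_0(z)-g(z)|\le2\eta_0\le C/\sqrt d. \tag{A3}$$

*Mean square error.* Draw a uniform ordered pair $k\ne k'$ and pass it down the tree. Each node $v$ sends its pair to the left child and the image under $\pi_v$ to the right child. The pair that reaches $v$ is independent of $\pi_v$. Replacing all permutations by uniform ones therefore changes the joint law of the leaf pairs by at most $\sum_\ell N_\ell\xi_\ell\le d^{-2}$ in $\ell_1$.

With uniform permutations, induction down the tree shows that the pairs on each level are independent and uniform. Hence

$$\mathbb Em=P_0+O(d^{-2}),\qquad\mathbb E|m|^2=\frac1d+\frac{d-1}d\prod_{j,i}\frac{d\varphi(c_iz_j)^2-1}{d-1}+O(d^{-2}).$$

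Each factor lies between $-1/(d-1)$ and $\varphi(c_iz_j)^2$. If all factors are nonnegative, the product is at most $P_0^2$. Otherwise its modulus is at most $1/(d-1)$. Thus $\mathbb E|m-P_0|^2\le2/d+O(d^{-2})$, and (A3) gives Eq. (5).

*Uniform error.* We may assume that $d/(D\Gamma)$ exceeds a large absolute constant, since Eq. (6) is otherwise trivial. In particular, $t_\ell=2\lceil C_1s_\ell\Gamma\rceil$.

Fix a node $v$ at height $\ell$, a point $z$, and all permutations below $v$. Write $t=t_\ell$, and let $\alpha=f_l-m_l$ and $\beta=f_r-m_r$. In the notation of Lemma 2,

$$m_v-m_lm_r=\frac{S(\pi_v)}d,\qquad\sigma=\sqrt{(1-|m_l|^2)(1-|m_r|^2)}\le1-|m_lm_r|.$$

Since $t$ is even, $|S|^t$ expands into $d^t$ terms. Each has modulus at most $4^t$ and involves at most $t$ images. Its expectation thus differs from that under a uniform permutation by at most $(4d)^t\xi_\ell\le4^t$. So Lemma 2 holds for $\pi_v$ at this value of $t$, with a larger constant. By Markov's inequality, except with probability $e^{-t_\ell}$,

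$$|m_v-m_lm_r|\le\eta_\ell(1-|m_lm_r|)+\tau_\ell,\qquad\eta_\ell=C\sqrt{t_\ell/d},\quad\tau_\ell=Ct_\ell/d. \tag{A4}$$

Our assumption on $d$ ensures that $\eta_\ell\le1/2$.

Cover $[-2R,2R]^{s_\ell}$ by a grid with covering radius $1/(4TDd)$ in the maximum norm. It has at most $e^{Cs_\ell\Gamma}$ points. Choose $C_1$ so that $e^{t_\ell}$ exceeds $DJd$ times this number. By a union bound, with probability at least $1-1/d$, Eq. (A4) holds at every grid point of every node.

Every frequency of every node has coordinates bounded by $2T\sum_ic_i\le4T$. Moving to the nearest grid point therefore changes each of $m_v$, $m_l$ and $m_r$ by at most $1/d$. After enlarging the constant in $\tau_\ell$, Eq. (A4) holds on the whole cube.

Lemma 3 now gives $|P_\ell-P_{\ell-1}|\le2\eta_\ell+N_\ell\tau_\ell$. Summing over the levels,

$$|m-P_0|\le C\sqrt{\frac\Gamma d}\sum_\ell\sqrt{s_\ell}+\frac{C\Gamma}d\sum_\ell N_\ell s_\ell.$$

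Equations (A2) and (A3), together with $J=O(\Gamma)$, yield Eq. (6). ∎

## Appendix B: Approximation of all density-matrix models

**Proposition 2.** *Suppose that a map of the form (2) satisfies $|\langle\psi(x')|\psi(x)\rangle-g(x-x')|\le\delta$ on $[-R,R]^D$. Let $\mathcal F$ be the set of functions (1) as $\rho$ ranges over all density matrices, and let $\bar{\mathcal F}$ be the corresponding set for the coherent states $\bar\psi$. Their Hausdorff distance in the supremum norm on $[-R,R]^D\times\{0,\dots,L-1\}$ is at most $2\sqrt\delta+1/d$.*

*Proof:* Both sets are convex. By the Hahn–Banach theorem, it suffices to compare $\sup_f\int f\,d\nu$ over the two sets, for signed measures $\nu$ of total variation at most one. Both sets are equicontinuous, so we may take $\nu$ to have finitely many atoms $(x_j,y_j)$, with weights $\nu_j$.

Let $W$ have columns $\sqrt{|\nu_j|}\,|\psi(x_j),y_j\rangle$. Put $\Sigma=\operatorname{diag}(\operatorname{sign}\nu_j)$ and $A=W^\dagger W$, and define $\bar W$ and $\bar A$ in the same way from $\bar\psi$. The supremum over $\mathcal F$ is the largest eigenvalue of $W\Sigma W^\dagger$. This operator has the same nonzero eigenvalues as $A^{1/2}\Sigma A^{1/2}$, and likewise for $\bar{\mathcal F}$.

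We have $\|A\|,\|\bar A\|\le1$ and $|A_{ij}-\bar A_{ij}|\le\delta\sqrt{|\nu_i\nu_j|}$, so $\|A-\bar A\|\le\delta$. The inequality $\|A^{1/2}-\bar A^{1/2}\|\le\|A-\bar A\|^{1/2}$ for positive semidefinite matrices [23, Theorem X.1.1] gives

$$\|A^{1/2}\Sigma A^{1/2}-\bar A^{1/2}\Sigma\bar A^{1/2}\|\le2\sqrt\delta.$$

Hence the positive parts of the two suprema differ by at most $2\sqrt\delta$.

The supremum over $\bar{\mathcal F}$ is nonnegative, because its operator has finite rank in an infinite-dimensional space. The supremum over $\mathcal F$ is at least $-1/d$, because its operator has trace at least $-1$ in dimension at least $d$. ∎

## Appendix C: Lower bounds for arbitrary feature maps

**Proposition 3.** *There are absolute constants $C,\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, and let $\psi$ map the unit ball of $\mathbb R^D$ to pure $n$-qubit states, with*

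$$\Big||\langle\psi(x')|\psi(x)\rangle|^2-e^{-\|x-x'\|^2}\Big|\le\varepsilon\quad\text{for all }x,x'.$$

*(a) If $D\ge e^{3\omega}$, then Eq. (8) holds.*

*(b) If every $|\psi(x)\rangle$ is prepared from the all-zeros state by at most $G$ two-qubit gates, with work qubits counted in $n$, then Eq. (9) holds.*

The fidelity is an inner product in dimension $d^2$, so a direct rank argument loses a factor of two in $n$. We avoid this loss by applying the projectors to one fixed vector. The last step adapts Alon's argument for perturbed identity matrices [24].

*Proof of (a):* Matrix norms and inner products in this proof are Hilbert–Schmidt. Define

$$Q(x)=e^{\|x\|^2}|\psi(x)\rangle\langle\psi(x)|,\qquad u(x)=Q(x)|\psi(0)\rangle\in\mathbb C^d.$$

Then $u(x)u(x)^\dagger=e^{\|x\|^2}|\langle\psi(x)|\psi(0)\rangle|^2Q(x)$. The hypothesis gives

$$|\langle Q(x),Q(x')\rangle-e^{2x\cdot x'}|\le e^2\varepsilon,\qquad\|u\|\le e,\qquad\|uu^\dagger-Q\|\le e^2\varepsilon. \tag{C1}$$

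Let $q=\lceil\sqrt{\lambda/\ln\lambda}\rceil$. Then $q\ln(2q)=O(\omega)=o(\lambda)$ and $\varepsilon^{1/q}\ge e^{-\omega}$.

*A large difference in every direction.* Fix a unit vector $\theta$. For $0\le j\le2q$, let $Q_j$ and $u_j$ be the values at $j\theta/(2q)$, and let $\Delta$ be the forward difference in $j$.

Expand the exponential in (C1) as a power series. Every degree contributes a nonnegative amount to $\|\Delta^{2q}Q_0\|^2$. Keeping only degree $2q$, we obtain

$$\|\Delta^{2q}Q_0\|^2\ge\frac{4^q(2q)!}{(2q)^{4q}}-16^qe^2\varepsilon\ge e^{-C\omega}$$

for small $\varepsilon_0$. By (C1), also $\|\Delta^{2q}(uu^\dagger)_0\|\ge e^{-C\omega}$. The discrete Leibniz rule reads

$$\Delta^{2q}(uu^\dagger)_0=\sum_{i=0}^{2q}\binom{2q}i(\Delta^iu_0)(\Delta^{2q-i}u_i)^\dagger.$$

Every term contains a difference of order at least $q$, so the norm of the sum is at most $e\,8^q\max_{0\le j\le q}\|\Delta^qu_j\|$. Hence, for some $j$ depending on $\theta$, the matrix $A_\theta=\Delta^qQ_j$ satisfies

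$$\big\|A_\theta|\psi(0)\rangle\big\|\ge e^{-C\omega}. \tag{C2}$$

Since $\Delta^q$ annihilates polynomials of degree below $q$, the same power series gives

$$|\langle A_\theta,A_{\theta'}\rangle|\le4^qe^2\big(|\theta\cdot\theta'|^q+\varepsilon\big). \tag{C3}$$

*Many directions.* Hoeffding's inequality and a union bound, applied to normalized random sign vectors, give $N=\lfloor\exp(D\varepsilon^{2/q}/4)\rfloor$ unit vectors $\theta_a$ with $|\theta_a\cdot\theta_b|\le\varepsilon^{1/q}$ for $a\ne b$.

Rescale each $A_{\theta_a}$ to a matrix $B_a$ such that $y_a=B_a|\psi(0)\rangle$ is a unit vector. Let $H$ and $K$ be the Gram matrices of the $B_a$ and of the $y_a$, respectively. Applying a matrix to a unit vector cannot increase its norm, so $H-K$ is positive semidefinite. By (C2) and (C3), there is $E$ with $1\le E\le e^{C\omega}$ such that

$$H_{aa}\le E,\qquad|H_{ab}|\le E\varepsilon\quad(a\ne b).$$

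*Dimension.* Let $r=\lfloor(\ln N)/(2\lambda)\rfloor$, so that $1/N\le\varepsilon^{2r}$. Since $D\ge e^{3\omega}$, for small $\varepsilon_0$ we have

$$r\ge De^{-2\omega}/(32\lambda)\ge1.$$

The matrix $X_{ab}=\overline{K_{ab}}\,|K_{ab}|^{2r-2}$ is positive semidefinite by the Schur product theorem. Therefore $\sum_{a,b}X_{ab}(H_{ab}-K_{ab})\ge0$. Writing $\mu=N^{-2}\sum_{a,b}|K_{ab}|^{2r}$ and using Hölder's inequality, we get

$$\mu\le E/N+E\varepsilon\,\mu^{1-1/(2r)}.$$

One of the two terms on the right is at least $\mu/2$. In either case, $\mu\le(2E\varepsilon)^{2r}$.

The Welch bound [25] for unit vectors in $\mathbb C^d$ states that

$$\mu\ge\binom{d+r-1}r^{-1}\ge\Big(\frac r{e(d+r)}\Big)^r.$$

Thus $d+r\ge r/(4eE^2\varepsilon^2)$. Since $E\varepsilon\to0$ as $\varepsilon\to0$, it follows that $d\ge D\varepsilon^{-2}e^{-C\omega}$. ∎

*Proof of (b):* We use the standard counting argument for circuits. Take $\varepsilon_0\le1/16$. By comparison of volumes, the unit ball contains at least $(2\sqrt\varepsilon)^{-D}\ge e^{D\lambda/4}$ points at mutual distance at least $2\sqrt\varepsilon$. Their states have pairwise fidelity at most $e^{-4\varepsilon}+\varepsilon\le1-\varepsilon$, so the state vectors are at least $\sqrt\varepsilon$ apart.

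The two-qubit unitaries have a $\zeta$-net in operator norm with at most $(3/\zeta)^{32}$ elements. Take $\zeta=\sqrt\varepsilon/(3G)$, and pad all circuits to $G$ gates. Two circuits with the same layout and the same nearest net elements prepare vectors at distance at most $2G\zeta<\sqrt\varepsilon$. Consequently,

$$e^{D\lambda/4}\le\big[n^2(9G/\sqrt\varepsilon)^{32}\big]^G.$$

If $G\le D$, taking logarithms proves Eq. (9). If $G>D$, Eq. (9) is immediate. ∎
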